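\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\def\R{\mathbb R}
\def\Z{\mathcal Z}
\def\I{\mathcal I}
\def\H{\mathcal H}
\def\C{\mathcal C}
\def\la{\lambda}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\th{\theta}
\let\on=\operatorname

\begin{document}
\title[Elastic metrics on spaces of closed curves]{Geodesic distance and minimizing geodesics for elastic metrics on spaces of closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesic distance of the elastic metric $G^{a,b}$ between open curves is obtained by solving a shortest path problem separately at each point of the curve. We extend this description to closed curves, for all $a,b>0$ and in all dimensions $d\ge2$. The squared distance is the supremum of a concave functional of one path $\la:[0,1]\to\R^d$, and the value at $\la=0$ is the formula for open curves. We identify the metric completion of the space of closed curves and show that, away from the constant curve, it is locally a geodesic space if and only if $d=2$, $a=b$ or $a\ge2b$. In these cases minimizing geodesics exist up to an explicit radius. In all other cases every open set contains two curves that no minimizing geodesic joins.
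\end{abstract}

\maketitle

\section{Introduction}

Outlines of objects are closed curves, and a standard way to compare them is to measure the shortest deformation of one into the other in a reparameterization invariant Riemannian metric. Among the most widely used metrics on $\on{Imm}(S^1,\R^d)/\on{Tra}$, the space of immersions modulo translations, are the elastic metrics \cite{Mio}
\[
G^{a,b}_c(h,h)=\int a^2|(D_sh)^\perp|^2+b^2|(D_sh)^\top|^2\,ds\,.
\]
Here $D_s$ and $ds$ refer to arc-length, and $\perp,\top$ denote the parts normal and tangent to $c$. On open curves the values $c'(\th)$ move independently of each other. On closed curves they are coupled at every time by the non-convex condition $\int c'\,d\th=0$. This paper determines the effect of that condition on distances and shortest paths.

\subsection{Elastic metrics and related work}

Bauer, Bruveris, Marsland and Michor \cite{BBMM} represented plane curves, for $a\le2b$, as curves in a flat cone. They deduced that the space of open curves is flat and gave a formula for its geodesic distance. Closed curves form a submanifold of codimension two, on which they computed geodesics numerically with a Lagrange multiplier. The case $a=2b$ is the square root velocity framework \cite{SKJJ}. The transform was extended to all parameters in \cite{NK}; see also \cite{Younes}.

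The most general result we know is due to Bauer, Charon, Klassen, Kurtek, Needham and Pierron \cite{BCKKNP}. They prove the distance formula for open curves and all $a,b$, globally for $d\ge3$ and locally for $d=2$, and describe a completion, extending \cite{Bruveris}. On closed curves they use the restriction of this formula in place of the geodesic distance. As they point out, explicit geodesics of closed curves were available only for $a=b$, in the plane \cite{YMSM} and, through framings, in space \cite{Needham}. We know of no exact expression for the distance between closed curves, and of no existence or non-existence theorem for minimizing geodesics between them, for general parameters.

Our approach is modelled on Brenier's relaxation of the shortest path problem for incompressible fluids \cite{Brenier}, where minimizers can also fail to exist \cite{Shnirelman}. Our multiplier plays the role of the pressure. The underlying convexity is of Lyapunov type \cite{Aumann}. The reduction of an unconstrained $L^2$-distance to pointwise distances goes back at least to Clarke \cite{Clarke}. Su \cite{Su} recently showed that the topology of the fibres can obstruct this reduction, and suggested passing to universal covers. We do so for $d=2$.

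\subsection{Overview of the paper}

Section \ref{sec:not} represents a curve $c$ by a map $q$ into a cone, with $c'=z(q)$. Section \ref{sec:open} treats the problem without the closure condition. In Section \ref{sec:closed} we prove the main result, Theorem \ref{thm:main}: for closed curves, with the normalization $2b=1$,
\[
\de(q_0,q_1)^2=\sup_{\la}\int_{S^1}\ \inf_{\ga:\,q_0(\th)\to q_1(\th)}\ \int_0^1|\dot\ga|^2+\la(t)\cdot z(\ga)\,dt\ d\th\,.
\]
There is no restriction on $a$, $b$, $d$ or on the distance between the curves. For $d\ge3$ the left side is the squared geodesic distance; for $d=2$ one also minimizes over the lift of the turning angle. Unless the distance equals that of shrinking one curve to a point and growing the other, the maximizer exists, is unique and obeys an explicit bound.

Section \ref{sec:compl} identifies the metric completion. Section \ref{sec:geod} decides for which parameters nearby curves are joined by minimizing geodesics (Theorems \ref{thm:exist} and \ref{thm:nonexist}).

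\section{Notation and background material}\label{sec:not}

\subsection{Notation}

We normalize $2b=1$; in general all distances are to be multiplied by $2b$. Set
\[
k=\frac a{2b},\quad m=\frac1k,\quad \mu=\min(4,m^2),\quad K=\max(2,m^2-2),\quad \kappa=\frac{K^2}{\mu}\,.
\]
Thus $\kappa=a^2/b^2$ for $a\ge b$, and $\kappa=(2b^2/a^2-1)^2$ for $a\le b$. The letter $C$ denotes constants that depend only on $m$.

Let $\Sigma$ be the universal cover of $S^{d-1}$. Equip $X^\circ=(0,\infty)\times\Sigma$ with the metric $dr^2+k^2r^2g_\Sigma$. Its completion is the cone $X=X^\circ\cup\{0\}$, with distance
\[
\rho(x,y)^2=r(x)^2+r(y)^2-2r(x)r(y)\cos\min\big(\pi,k\angle(x,y)\big)\,,
\]
where $\angle$ is the distance in $\Sigma$. Positive numbers act on $X$ by scaling $r$. Define $z:X\to\R^d$ by $z=r^2v$, where $v\in S^{d-1}$ is the projection of the $\Sigma$-component. For $d=2$ let $T$ be the deck transformation that adds $2\pi$ to the angle, and for $d\ge3$ let $T=\on{Id}$.

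Fix $\nu\in\mathbb Z$ and let $\Z$ be the space of smooth maps $q:\R\to X^\circ$ with $q(\th+2\pi)=T^\nu q(\th)$, equipped with the $L^2$-metric. It is a dense subset of the complete metric space $\H=L^2([0,2\pi],X)$: join the values of a step function across short gaps. We write
\[
\de_0(q_0,q_1)^2=\int\rho(q_0,q_1)^2d\th,\qquad \ell(q)=\int r(q)^2d\th,\qquad P(q)=\int z(q)\,d\th\,,
\]
and $\ell_i=\ell(q_i)$. Let $\I=\{q\in\Z:P(q)=0\}$ and let $\de$ be the geodesic distance of $\I$.

If $c'=z(q)$ along a path of curves, then $\partial_tc'=2r\dot rv+r^2\dot v$, and so $G^{a,b}_c(\dot c,\dot c)=\|\dot q\|^2$. This is the isometry of \cite{BBMM,BCKKNP}. For $d\ge3$ it identifies $\I$ with $\on{Imm}(S^1,\R^d)/\on{Tra}$. For $d=2$ the space $\I$ covers the component of curves with rotation index $\nu$, and
\begin{equation}\label{eq:lift}
\on{dist}(c_0,c_1)=\inf_{j\in\mathbb Z}\de(q_0,T^jq_1)\,.
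\end{equation}
It therefore suffices to study $\de$.

The space $\I$ is path connected. For $d\ge3$ this is general position. For $d=2$ it follows from the Whitney--Graustein theorem \cite{Whitney} and the fact that a full rigid rotation joins $q$ to $Tq$. By shrinking, deforming at a small scale and expanding again, we obtain the last inequality in
\begin{equation}\label{eq:cone}
|\sqrt{\ell_0}-\sqrt{\ell_1}|\le\de_0\le\de\le\sqrt{\ell_0}+\sqrt{\ell_1}\,.
\end{equation}
Hence there is an \emph{angle} $L\in[0,\pi]$ with $\de^2=\ell_0+\ell_1-2\sqrt{\ell_0\ell_1}\cos L$. If $L<\pi$, define $R(t)>0$ and $\sigma(t)\in[0,L]$ by
\[
R(t)e^{i\sigma(t)}=(1-t)\sqrt{\ell_0}+t\sqrt{\ell_1}\,e^{iL}\,,\qquad t\in[0,1]\,.
\]
Then $\ddot R=R\dot\sigma^2$ and $R^2\dot\sigma=\sqrt{\ell_0\ell_1}\sin L$.

\subsection{Variational formulas}

For $\xi\in\R^d$ let $\xi^\top$ and $\xi^\perp$ be the parts parallel and orthogonal to $v$.

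\begin{lem}\label{lem:var}
The function $f=\xi\cdot z$ satisfies, on $X^\circ$,
\[
dz(\nabla f)=r^2(4\xi^\top+m^2\xi^\perp),\qquad \on{Hess}f(r\partial_r,\cdot)=df,\qquad |\on{Hess}f|\le K|\xi|\,.
\]
Along a constant speed minimizing geodesic $\ga:[0,1]\to X$ from $x$ to $y$,
\begin{equation}\label{eq:chord}
|z(\ga(t))-(1-t)z(x)-tz(y)|\le\tfrac K2\,t(1-t)\rho(x,y)^2\,.
\end{equation}
\end{lem}

\begin{proof}
The flow of $\nabla f$ is $\dot r=2r\,\xi\cdot v$, $\dot v=m^2\xi^\perp$, which gives the first formula. The second follows by differentiating $r\partial_rf=2f$.

Let $|\xi|=1$ and $c=\xi\cdot v$. In an orthonormal frame, the Hessian on the plane of $\partial_r$ and $\xi^\perp$ is
\[
H=\begin{pmatrix}2c&m\sqrt{1-c^2}\\ m\sqrt{1-c^2}&(2-m^2)c\end{pmatrix},
\]
and on the orthogonal complement it is $(2-m^2)c\on{Id}$. The diagonal entries of $K\on{Id}-H$ are non-negative. Its determinant is $(4-m^2)(1-c)^2$ for $m\le2$, and $(1+c)(K-2)(K+1-c)$ for $m\ge2$. Thus $\on{Hess}f\le K$, and replacing $\xi$ by $-\xi$ gives the lower bound.

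Finally, $z\circ\ga$ is $C^1$ even where $\ga$ meets the apex, and elsewhere its second derivative is bounded by $K\rho(x,y)^2$.
\end{proof}

Consequently the symmetric matrix $\Gamma(q)$, defined by $\Gamma\xi=\int dz(\nabla(\xi\cdot z))\,d\th$, satisfies
\begin{equation}\label{eq:gram}
\mu\ell\le\Gamma\le C\ell\,,\qquad\text{and}\qquad |dP(h)|\le C\sqrt\ell\,\|h\|\,.
\end{equation}
Moreover $P$ is continuous on $\H$, since $|z(x)-z(y)|\le C(r(x)+r(y))\rho(x,y)$.

\subsection{A pointwise action}\label{sec:action}

For $\la\in L^\infty([0,1],\R^d)$ and an absolutely continuous path $\ga:[0,1]\to X$ of finite energy, set
\[
A_\la(\ga)=\int_0^1|\dot\ga|^2+\la\cdot z(\ga)\,dt,\qquad S_\la(x,y)=\inf_{\ga(0)=x,\ \ga(1)=y}A_\la(\ga)\in[-\infty,\infty)\,.
\]
Then $S_0=\rho^2$ and $S_\la(x,y)\le C(1+\|\la\|_\infty)(r(x)^2+r(y)^2)$. If $x,y\in X^\circ$, smooth paths in $X^\circ$ give the same infimum. To see this, join points of $X^\circ$ near $\ga(i/N)$ by almost shortest paths in $X^\circ$ and round the corners.

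The endpoints of a path can be moved by at most $\ep$ by inserting geodesics of duration $\ep$ at both ends and compressing the rest. For bounded energies and endpoints, this changes the action by $o(1)$ and the path uniformly by $o(1)$. Hence $S_\la(x,y)$ is upper semicontinuous in $(x,y)$, jointly with weak-$*$ convergent sequences $\la$.

For given $q_0,q_1\in\H$ we define the concave functional
\[
D(\la)=\int_0^{2\pi}S_\la\big(q_0(\th),q_1(\th)\big)\,d\th\,,\qquad D(0)=\de_0^2\,.
\]

\section{The geodesic distance for open curves}\label{sec:open}

We first drop the condition $P=0$. Let $\mathcal P$ be the set of smooth paths in $\Z$ from $q_0$ to $q_1$. For $q\in\mathcal P$ write $E(q)=\int_0^1\|\dot q\|^2dt$, and regard $P(q)$ as a function of $t$.

\begin{thm}\label{thm:open}
Let $q_0,q_1\in\Z$.
\begin{enumerate}
\item For every $\la\in L^\infty$ we have $\inf_{q\in\mathcal P}\big(E(q)+\int_0^1\la\cdot P(q)\,dt\big)=D(\la)$. In particular, the geodesic distance of $\Z$ is $\de_0$.
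\item The closure $\mathcal K$ of $\{(P(q),E(q)):q\in\mathcal P\}$ in $L^1([0,1],\R^d)\times\R$ is convex.
\end{enumerate}
\end{thm}

\begin{proof}
Both parts rest on a gluing construction. Divide $S^1$ into finitely many arcs. Over a neighbourhood of each arc, let a smooth family of paths in $X^\circ$ from $q_0(\th)$ to $q_1(\th)$ be given. This makes sense on the circle, because both endpoints are moved by $T^\nu$ when $\th$ increases by $2\pi$.

Since $X^\circ$ is simply connected, two adjacent families are smoothly homotopic with fixed endpoints over a small interval around their junction. Fix these homotopies, and run through each of them within a $\th$-interval of length $\ep$. The result lies in $\mathcal P$. The integrands of $E$ and $P$ contain no $\th$-derivatives, so they stay bounded as $\ep\to0$. The junctions therefore contribute $O(\ep)$ to $E$ and, uniformly in $t$, to $P$.

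(1) The functional equals $\int A_\la(q(\cdot,\th))\,d\th\ge D(\la)$. Conversely, let $g$ be continuous on $S^1$ with $g>S_\la(q_0,q_1)$. For each $\th$ choose a smooth path in $X^\circ$ with action less than $g(\th)$, and extend it to a smooth family with the correct endpoints. The inequality persists near $\th$. By compactness and gluing, the infimum is at most $\int g$. Since $S_\la(q_0,q_1)$ is upper semicontinuous, $\int g$ can be taken arbitrarily close to $D(\la)$, or arbitrarily negative if $D(\la)=-\infty$.

(2) Given $q,\tilde q\in\mathcal P$, divide $S^1$ into $2N$ equal arcs, use $q$ and $\tilde q$ alternately, and glue. As $N\to\infty$ and $\ep N\to0$, the pair $(P,E)$ tends to the mean of its values at $q$ and $\tilde q$. Here the homotopies are fixed for each $N$ before $\ep$ is chosen small. A closed midpoint convex set is convex.
\end{proof}

\begin{remark}
The same proof applies on an interval. For open plane curves with continuous turning angles $\alpha_0,\alpha_1$ it gives, for all $a,b$ and all pairs of curves,
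\[
\on{dist}^2=\inf_{j\in\mathbb Z}\int|c_0'|+|c_1'|-2\sqrt{|c_0'||c_1'|}\,\cos\min\big(\pi,k|\alpha_1-\alpha_0+2\pi j|\big)\,d\th\,.
\]
This is the form in which the formula of \cite[Section 4]{BBMM} holds globally: the pointwise distances are combined in $L^2$, and the angle is truncated at $\pi$.
\end{remark}

\section{The geodesic distance for closed curves}\label{sec:closed}

We need to close a path of almost closed curves at a cost controlled by $P$ alone, and not by $\dot P$. A gradient flow does this. Put $\ep_0=\sqrt\mu/4$.

\begin{lem}\label{lem:close}
\begin{enumerate}
\item If $q\in\Z$ and $|P|\le\ep_0\ell$, there is $\hat q\in\I$ with $\de_0(q,\hat q)\le C|P|/\sqrt\ell$.
\item Let $q(t)$ be a smooth path in $\Z$ with endpoints in $\I$, along which $|P|\le\ep_0\ell$. Then
\[
\de(q(0),q(1))\le\int_0^1\big(1+C|P|/\ell\big)^{1/2}\|\dot q\|\,dt\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
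For each $t$ follow the flow $\partial_sq=-\nabla(P\cdot z)$, where $P=P(q(s,t))$. It fixes $\I$, and
\[
\partial_sP=-\Gamma P,\qquad \partial_s\ell=-4|P|^2,\qquad|\partial_s\log r|\le2|P|\,.
\]
By \eqref{eq:gram}, $\ell^2-\frac4\mu|P|^2$ is non-decreasing in $s$. Denote the values at $s=0$ by $\ell_*$ and $P_*$. We obtain $\ell\ge\ell_*/2$, and then
\[
|P|\le|P_*|e^{-\mu\ell_*s/2},\qquad\int_0^\infty|P|\,ds\le\frac{2|P_*|}{\mu\ell_*}\,.
\]
So $z(q)$ remains in a compact subset of $\R^d\setminus0$. The flow is an ordinary differential equation for $z(q)$ in each space $C^n$, and the highest derivatives obey linear equations. It is therefore smooth and exists for all $s$.

For large $s$, replacing $z$ by $z-P/2\pi$ gives an element of $\I$, at a distance from $q(s)$ that tends to zero. Together with $\|\partial_sq\|\le C\sqrt{\ell_*}\,|P|$ this proves (1).

For (2), Lemma \ref{lem:var} gives
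\[
\tfrac12\partial_s\|\dot q\|^2=-|\dot P|^2-\int\on{Hess}(P\cdot z)(\dot q,\dot q)\,d\th\le-|\dot P|^2+K|P|\,\|\dot q\|^2\,.
\]
Hence $\|\dot q\|^2$ grows at most by the factor $\exp(4K|P_*|/\mu\ell_*)\le1+C|P_*|/\ell_*$. It also follows that $\int_0^\infty\int_0^1|\dot P|^2dt\,ds<\infty$. Choose $s_n\to\infty$ along which $\dot P\to0$ in $L^2(dt)$. At $s=s_n$, subtracting $P/2\pi$ from $z$ yields a path in $\I$ with the same endpoints, and changes the length by $o(1)$.
\end{proof}

\begin{thm}[The geodesic distance on closed curves]\label{thm:main}
Let $a,b>0$, $d\ge2$ and $q_0,q_1\in\I$. Then
\[
\de(q_0,q_1)^2=\sup_{\la\in L^\infty([0,1],\R^d)}\ \int_0^{2\pi}S_\la\big(q_0(\th),q_1(\th)\big)\,d\th\,.
\]
If $L<\pi$, the supremum is attained at exactly one $\la$, and almost everywhere
\begin{equation}\label{eq:bound}
|\la(t)|\le\frac{2K}\mu\,\dot\sigma(t)^2\,.
\end{equation}
\end{thm}

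\begin{proof}
Testing Theorem \ref{thm:open}(1) with paths in $\I$ shows that $D(\la)\le\de^2$ for all $\la$.

\emph{Step 1: the constraint can be replaced by a penalty.} Let $0<2\eta<\sqrt{\ell_0}+\sqrt{\ell_1}$ and $\beta=\min(\de,\sqrt{\ell_0}+\sqrt{\ell_1}-2\eta)$. We claim that for large $\Lambda$,
\begin{equation}\label{eq:pen}
E(q)+\Lambda\|P(q)\|_{L^1}\ge\beta^2\qquad\text{for all }q\in\mathcal P\,.
\end{equation}
We may assume that the left side is at most $\de^2$. If $\ell(q(t))\le\eta^2$ for some $t$, the path has length at least $\sqrt{\ell_0}+\sqrt{\ell_1}-2\eta$, and \eqref{eq:pen} holds.

Otherwise $\eta^2\le\ell\le(\sqrt{\ell_0}+\de)^2$ along the path. By \eqref{eq:gram}, $\dot P$ is bounded in $L^2$ independently of $q$ and $\Lambda$, while $\|P\|_{L^1}\le\de^2/\Lambda$. For large $\Lambda$ this forces $\sup|P|\le\ep_0\eta^2$. Lemma \ref{lem:close} now gives
\[
2\de^2\le\int_0^12\de\big(1+C|P|/\eta^2\big)^{1/2}\|\dot q\|\,dt\le E(q)+\de^2+C\de^2\eta^{-2}\|P\|_{L^1}\,.
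\]
This implies \eqref{eq:pen} once $\Lambda\ge C\de^2/\eta^2$.

\emph{Step 2: separation.} By \eqref{eq:pen}, the convex set $\mathcal K$ is disjoint from the open convex set $\mathcal U=\{(y,e):e+\Lambda\|y\|_{L^1}<\beta^2\}$. By the Hahn--Banach theorem there is a non-zero functional $\tau e+\int\la\cdot y\,dt$ whose supremum on $\mathcal U$ is at most its infimum on $\mathcal K$. Since $e$ is unbounded below on $\mathcal U$, we have $\tau\ge0$. Since $\mathcal U$ projects onto $L^1$, we have $\tau\ne0$.

Normalize $\tau=1$. The supremum on $\mathcal U$ is at least $\beta^2$, so Theorem \ref{thm:open}(1) gives $D(\la)\ge\beta^2$. Letting $\eta\to0$ and using \eqref{eq:cone} proves the formula. If $L<\pi$, then $\beta=\de$ for small $\eta$, and the supremum is attained.

\emph{Step 3: a minimizing sequence.} Let $L<\pi$. Write a path in $\I$ as $\sqrt\ell\,u$ with $\ell(u)=1$. Its squared speed is $(\partial_t\sqrt\ell)^2+\ell\|\dot u\|^2$. If $u$ has length $L'$, then developing into the plane shows that the squared length of the path is at least $\ell_0+\ell_1-2\sqrt{\ell_0\ell_1}\cos\min(L',\pi)$. Hence there are smooth paths $u_n:[0,1]\to\I\cap\{\ell=1\}$ from $q_0/\sqrt{\ell_0}$ to $q_1/\sqrt{\ell_1}$ with speed at most $L+1/n$.

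Set $q^n(t)=R(t)u_n(\sigma(t)/L)$. If $L=0$, then \eqref{eq:cone} forces $q_1$ to be a multiple of $q_0$, and we take $u_n$ constant. In both cases
\[
\dot q^n=(\dot R/R)\,r\partial_r+h_n,\qquad dP(h_n)=0,\qquad\|h_n\|\le(1+o(1))R\dot\sigma\,,
\]
and $E(q^n)\to\de^2$. Put $B_n=\int\on{Hess}z(\dot q^n,\dot q^n)\,d\th$. By Lemma \ref{lem:var}, the terms involving $r\partial_r$ are multiples of $P=0$ and $dP(h_n)=0$. Thus $|B_n|\le K\|h_n\|^2$. Along a subsequence, $B_n$ and $\Gamma(q^n)$ have weak-$*$ limits in $L^\infty$ with
\[
|B|\le KR^2\dot\sigma^2,\qquad\Gamma\ge\mu R^2\,.
\]

\emph{Step 4: the maximizer.} Let $D(\la)=\de^2$. Then $q^n$ is a minimizing sequence for $E+\int\la\cdot P$ on $\mathcal P$. For $\xi\in C_c^\infty((0,1),\R^d)$, move $q^n(t,\th)$ along the flow of $\nabla(\xi(t)\cdot z)$ for time $\ep$. This flow commutes with scalings and with $T$, and $S^{d-1}$ is compact. So for $|\ep|\le1$ the second $\ep$-derivative of the functional is bounded by a multiple of $E(q^n)+\max R^2$, uniformly in $n$. The first variations must therefore tend to zero. They equal
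\[
\int_0^12\dot\xi\cdot\dot P+2\xi\cdot B_n+\xi\cdot\Gamma(q^n)\la\;dt\,,
\]
where $\dot P=0$. Hence $\la=-2\Gamma^{-1}B$. This proves \eqref{eq:bound}. It also proves uniqueness, because $\Gamma$ and $B$ were chosen without reference to $\la$.
\end{proof}

Every $\la$ thus gives a lower bound for the distance, and these bounds leave no gap. The bound on $\la$ also controls the error made by using the formula for open curves. The relative error is $O(L^2)$.

\begin{cor}
If $0<L<\pi$, then $\de_0^2\le\de^2\le\de_0^2\big(1+\frac\kappa2(1-L\cot L)\big)$.
\end{cor}

\begin{proof}
Let $\la$ be the maximizer, and test $S_\la$ with a minimizing geodesic of $X$. By \eqref{eq:chord} and $P(q_0)=P(q_1)=0$,
\[
\de^2=D(\la)\le\de_0^2\Big(1+\kappa\int_0^1t(1-t)\dot\sigma^2dt\Big)\,.
\]
The law of sines gives $t(1-t)\dot\sigma=\sin\sigma\sin(L-\sigma)/\sin L$. The integral therefore equals $\frac12(1-L\cot L)$.
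\end{proof}

\section{The metric completion}\label{sec:compl}

Let $\C=\{q\in\H:P(q)=0\}$. For $d\ge3$ this is the space of absolutely continuous closed curves modulo translations. For $d=2$ the curves carry in addition a measurable lift of the turning angle on $\{c'\ne0\}$.

\begin{thm}\label{thm:compl}
The metric completion of $(\I,\de)$ is $\C$, and the extended distance satisfies
\begin{equation}\label{eq:compare}
\de_0\le\de\le\de_0\big(1+C\min(1,\de_0/\sqrt{\ell_0})\big)\,.
\end{equation}
In particular, a path in $\C\setminus0$ has the same length for $\de$ and for $\de_0$.
\end{thm}

\begin{proof}
Let $q_0,q_1\in\I$, and suppose first that $\de_0\le\ep_1\sqrt{\ell_0}$ for a small $\ep_1=\ep_1(m)$. By Theorem \ref{thm:open} there is a path in $\Z$ of length at most $\de_0+\ep$ joining them. Along it $\ell\ge\ell_0/4$ and, by \eqref{eq:gram}, $|P|\le C\sqrt{\ell_0}(\de_0+\ep)$. Lemma \ref{lem:close}(2) gives \eqref{eq:compare}. If instead $\de_0>\ep_1\sqrt{\ell_0}$, then $\de\le2\sqrt{\ell_0}+\de_0\le C\de_0$ by \eqref{eq:cone}.

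So $\de$ and $\de_0$ are bi-Lipschitz equivalent, and the completion is the closure of $\I$ in $\H$. This closure lies in $\C$ and contains $0$. Any other point of $\C$ is a limit of elements of $\Z$ with $P\to0$, and by Lemma \ref{lem:close}(1) it is a limit of elements of $\I$.
\end{proof}

For $d=2$ the completion of a component of the space of curves is $\C/\langle T\rangle$, by \eqref{eq:lift}. The quotient map is a local isometry on $\C\setminus0$, because $\de_0(q,T^jq)\ge2\sqrt\ell\sin\min(k\pi,\pi/2)$ for $j\ne0$.

The next fact is known; see \cite{Serieys} for the general theory.

\begin{lem}\label{lem:rep}
Let $q:[0,1]\to\H$ be $\beta$-Lipschitz. There is a measurable family of paths $\ga_\th$ in $X$ such that $\int A_0(\ga_\th)\,d\th\le\beta^2$ and, for each $t$, $q(t)(\th)=\ga_\th(t)$ almost everywhere.
\end{lem}

\begin{proof}
The sums $2^n\sum_i\rho\big(q(i2^{-n})(\th),q((i+1)2^{-n})(\th)\big)^2$ increase with $n$, and their integrals are at most $\beta^2$. Where their limit is finite, the values at dyadic times extend to a path $\ga_\th$ whose energy is that limit. At the remaining times, use the continuity of $q$ and Fatou's lemma.
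\end{proof}

\begin{thm}\label{thm:dualcompl}
If $q_0,q_1\in\C\setminus0$ and $L<\pi$, then $\de^2=\max_\la D(\la)$, and some maximizer satisfies \eqref{eq:bound}.
\end{thm}

\begin{proof}
As the completion of a length space, $\C$ contains a $(\de+\ep)$-Lipschitz path from $q_0$ to $q_1$. Lemma \ref{lem:rep} gives $D(\la)\le\int A_\la(\ga_\th)\,d\th\le(\de+\ep)^2$ for every $\la$.

Now approximate $q_0,q_1$ by elements of $\I$, both in $\H$ and almost everywhere. The corresponding functions $\dot\sigma$ converge uniformly. By Theorem \ref{thm:main}, a subsequence of the maximizers has a weak-$*$ limit $\la$ satisfying \eqref{eq:bound}. The upper bound and the semicontinuity in Section \ref{sec:action}, together with Fatou's lemma, give $D(\la)\ge\de^2$.
\end{proof}

\section{Minimizing geodesics}\label{sec:geod}

A minimizing geodesic in $\C$ means a path on $[0,1]$ of constant speed whose length is the distance between its endpoints. The outcome depends on the shape of the cone. If $d=2$ or $a\ge2b$, then $X$ is the cone over a line or over a sphere of radius at least one. It is then a complete CAT(0) space \cite[II.3.14]{BH}. Otherwise antipodal directions are joined by a whole sphere of minimizing geodesics, and the case $a=b$ is exceptional for the following reason.

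\begin{lem}\label{lem:finite}
Let $d\ge3$, $a=b$ and $\la\in L^\infty$. There is a finite-dimensional subspace of $C([0,1],\R^d)$ that contains $z\circ\ga$ for every path $\ga$ that minimizes $A_\la$ between its endpoints.
\end{lem}

\begin{proof}
Since $k=\frac12$, we have $\rho(x,y)^2\le r(x)^2+r(y)^2$. Suppose that $\ga(t_0)=0$ with $0<t_0<1$, and let $e$ be the energy of $\ga$ on $[t_0-\ep,t_0+\ep]$. The geodesic with the same endpoints on this interval has energy at most $e/2$, and both paths satisfy $r^2\le\ep e$ there. Minimality gives $e\le e/2+4\ep^2\|\la\|_\infty e$, so $e=0$ for small $\ep$. Thus either $\ga\equiv0$, or $\ga$ avoids the apex on $(0,1)$.

In the second case the Lagrangian is $|\dot z|^2/(4|z|)+\la\cdot z$. With $y=\dot z/|z|$, its Euler--Lagrange equation is $\dot y=-\frac12|y|^2v+2\la$. Set
\begin{gather*}
n=|z|,\qquad n_1=z\cdot y,\qquad n_2=\tfrac12|z||y|^2,\\
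z_1=|z|y,\qquad z_2=(z\cdot y)y-\tfrac12|y|^2z,\qquad\Omega=zy^T-yz^T\,.
\end{gather*}
These are the classical conformal generators of the Kepler problem; see \cite{GS}. Differentiation gives the linear system
\begin{equation}\label{eq:linear}
\begin{gathered}
\dot n=n_1,\qquad\dot n_1=n_2+2\la\cdot z,\qquad\dot n_2=2\la\cdot z_1,\qquad\dot\Omega=2(z\la^T-\la z^T),\\
\dot z=z_1,\qquad\dot z_1=z_2+2n\la,\qquad\dot z_2=2n_1\la-2\Omega\la\,.
\end{gathered}
\end{equation}
Its solution space is finite-dimensional.
\end{proof}

\begin{remark}
For $a=b$ and any $d$, a smooth geodesic of $\I$ satisfies \eqref{eq:linear} at each $\th$, with $\la$ the multiplier of the constraint. Integrating over $\th$ shows that $\ell$ is a quadratic polynomial in $t$, that $\bar\Omega=\int\Omega\,d\th$ is constant, and that $\int z_2\,d\th=-2\ell\la$. The last equation of \eqref{eq:linear} then yields $\ell^2\la=\exp\big(\bar\Omega\int_0^t\ell^{-1}\big)\,\ell_0^2\la(0)$. So the geodesic equation on closed curves reduces to a linear system with explicit coefficients.
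\end{remark}

\begin{thm}[Existence]\label{thm:exist}
Assume that $d=2$, $a\ge2b$ or $a=b$. Any $q_0,q_1\in\C\setminus0$ with
\[
L<\frac{\pi}{\sqrt{1+\kappa}}
\]
are joined by a minimizing geodesic in $\C$. It is unique if $d=2$ or $a\ge2b$.
\end{thm}

For the square root velocity metric the bound is $\pi/\sqrt5$, in every dimension.

\begin{proof}
Take $\la$ from Theorem \ref{thm:dualcompl}.

\emph{Step 1: coercivity.} If $L>0$, the function $y=R\sin(\pi\sigma/L)$ is positive on $(0,1)$, vanishes at the ends, and solves $\ddot y+(\pi^2/L^2-1)\dot\sigma^2y=0$. So $\pi^2/L^2-1>\kappa$ is the first Dirichlet eigenvalue for the weight $\dot\sigma^2$. If $L=0$, then $\la=0$. In both cases \eqref{eq:bound} gives a $\vartheta<1$ with
\begin{equation}\label{eq:hardy}
\frac K2\int_0^1|\la|w^2dt\le\vartheta\int_0^1\dot w^2dt\qquad\text{for all }w\in H^1_0(0,1)\,.
\end{equation}
Apply this to $r\circ\ga$ minus its affine interpolant, and use $K\ge2$. We find $\eta,C'>0$ such that, for all $\la'$ near $\la$ in $L^\infty$ and all paths $\ga$ from $x$ to $y$,
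\begin{equation}\label{eq:coer}
A_{\la'}(\ga)\ge\eta A_0(\ga)-C'\big(r(x)^2+r(y)^2\big)\,.
\end{equation}

\emph{Step 2: pointwise minimizers.} Let $M(x,y)$ be the set of minimizers of $A_\la$ from $x$ to $y$. We claim that every minimizing sequence has a subsequence that converges uniformly to an element of $M(x,y)$. If $d\ge3$, bounded subsets of $X$ are relatively compact. The claim then follows from \eqref{eq:coer}, the Arzel\`a--Ascoli theorem and the lower semicontinuity of the energy.

If $X$ is CAT(0), let $\ga^0,\ga^1$ join $x$ to $y$. Let $\bar\ga$ be the path of their midpoints, and put $w=\rho(\ga^0,\ga^1)$. The quadrilateral inequality of Reshetnyak \cite[Section 2.1]{KS} states that the midpoints $\bar x,\bar y$ of $x_0x_1$ and $y_0y_1$ satisfy
\[
\rho(\bar x,\bar y)^2\le\tfrac12\rho(x_0,y_0)^2+\tfrac12\rho(x_1,y_1)^2-\tfrac14\big(\rho(x_0,x_1)-\rho(y_0,y_1)\big)^2\,.
\]
Hence $|\dot{\bar\ga}|^2\le\frac12|\dot\ga^0|^2+\frac12|\dot\ga^1|^2-\frac14\dot w^2$. Together with \eqref{eq:chord} and \eqref{eq:hardy} this gives
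\[
S_\la(x,y)\le A_\la(\bar\ga)\le\tfrac12A_\la(\ga^0)+\tfrac12A_\la(\ga^1)-\frac{1-\vartheta}4\int_0^1\dot w^2dt\,.
\]
So minimizing sequences are uniformly Cauchy. The claim follows, and $M(x,y)$ is a single path.

If $(x_n,y_n)\to(x,y)$, moving endpoints as in Section \ref{sec:action} turns elements of $M(x_n,y_n)$ into a minimizing sequence for $(x,y)$. Thus $M$ is upper semicontinuous with non-empty compact values, and $M_\th=M(q_0(\th),q_1(\th))$ is measurable in $\th$.

\emph{Step 3: closing up.} We use Danskin's argument \cite{Danskin}. Let $\xi\in L^\infty$. As $\ep\downarrow0$, paths that minimize $A_{\la+\ep\xi}$ up to an error $\ep^2$ form a minimizing sequence for $A_\la$, by \eqref{eq:coer}. By Step 2,
\[
\lim_{\ep\downarrow0}\frac{S_{\la+\ep\xi}(x,y)-S_\la(x,y)}\ep=\min_{\ga\in M(x,y)}\int_0^1\xi\cdot z(\ga)\,dt\,.
\]
By \eqref{eq:coer}, the quotients are bounded by a multiple of $r(x)^2+r(y)^2$. Since $\la$ maximizes $D$, dominated convergence gives
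\begin{equation}\label{eq:opt}
\int_0^{2\pi}\min_{\ga\in M_\th}\int_0^1\xi\cdot z(\ga)\,dt\;d\th\le0\qquad\text{for all }\xi\in L^\infty\,.
\end{equation}
We deduce that some measurable selection $\ga_\th\in M_\th$ satisfies $\int z(\ga_\th(t))\,d\th=0$ for all $t$. In the CAT(0) case there is only one selection, and it suffices to apply \eqref{eq:opt} to $\pm\xi$.

In the remaining case, $d\ge3$ and $a=b$, we use Aumann's theorem \cite{Aumann}. For a measurable, integrably bounded family of non-empty compact sets in a finite-dimensional space, indexed by an interval, the integrals of measurable selections form a compact convex set. By Lemma \ref{lem:finite} and \eqref{eq:coer}, this applies to the sets $\{z\circ\ga:\ga\in M_\th\}$. Inequality \eqref{eq:opt} says that no linear functional strictly separates the resulting set from $0$. So it contains $0$.

\emph{Step 4: conclusion.} The path $q(t)(\th)=\ga_\th(t)$ lies in $\C$, and
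\[
\int A_0(\ga_\th)\,d\th=\int A_\la(\ga_\th)\,d\th=D(\la)=\de^2\,.
\]
Its $\de_0$-length is at most $\de$, so it avoids $0$, because $L<\pi$. By Theorem \ref{thm:compl} its $\de$-length is the same. Equality in the Cauchy--Schwarz inequality shows that its speed is constant.

Conversely, Lemma \ref{lem:rep} represents any minimizing geodesic by a family with $\int A_\la(\ga_\th)\,d\th\le D(\la)$. Hence $\ga_\th\in M_\th$ almost everywhere, which gives uniqueness in the CAT(0) case.
\end{proof}

For all other parameters, existence fails at arbitrarily small distances. We construct pointwise geodesics that close up on average over the two choices at antipodal directions, while no actual choice closes up.

\begin{thm}[Non-existence]\label{thm:nonexist}
Let $d\ge3$, $a<2b$ and $a\ne b$. Every non-empty open subset of $\C$ contains two Lipschitz curves that are not joined by a minimizing geodesic.
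\end{thm}

\begin{proof}
Put $\phi_0=k\pi$. By assumption, $\phi_0\in(0,\pi)$ and $\phi_0\ne\pi/2$. Identify $\mathbb C$ with the span of $e_1,e_2$ in $\R^d$, and $X$ with $\R^d$ by means of $z$. For $u=s+i\phi$ with $0<\phi\le\phi_0$, define
\[
w=1-t+te^u,\qquad g(t,u)=|w|^2e^{im\arg w}=w^p\,\bar w^{p'},\qquad p=1+\tfrac m2,\quad p'=1-\tfrac m2\,.
\]
The path $w$ is a straight line in a developed sector of the cone. So for $\beta\in\mathbb C$ the paths $\beta g$ and $\bar\beta\bar g$ are constant speed minimizing geodesics of $X$.

For $\phi<\phi_0$ they are the only ones between their endpoints. For $\phi=\phi_0$ the endpoints $g(0,u)=1$ and $g(1,u)=-e^{2s}$ have antipodal directions. The minimizing geodesics between them are exactly $(\on{Re}g)e_1+(\on{Im}g)n$, with $n$ a unit vector orthogonal to $e_1$. Both statements hold because geodesics of a cone that miss the apex lie over geodesics of its base \cite[I.5.10]{BH}.

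\emph{Step 1: a balancing identity.} With $B=te^u/w$ we have
\[
\partial_ug=pBg,\qquad\partial_{\bar u}g=p'\bar Bg,\qquad\partial_u\partial_{\bar u}g=pp'|B|^2g\,,
\]
and $e^{i\phi}\bar B-e^{-i\phi}B=2i\sin\phi\,|B|^2$. Therefore
\[
2i\sin\phi\;\partial_u\partial_{\bar u}g=pe^{i\phi}\partial_{\bar u}g-p'e^{-i\phi}\partial_ug\,.
\]
This has the form $\mathcal Lg=0$, where $\mathcal L$ is the Laplacian in $(s,\phi)$ plus a smooth first order operator that does not depend on $t$.

Let $Q=[0,1]\times[\phi_0/2,\phi_0]$. Choose a smooth $\chi(s)$ that is positive on $(0,1)$ and zero elsewhere. Choose a smooth $\psi(\phi)$ that equals $1$ near $\phi_0$ and $0$ near $\phi_0/2$. Set $U=(\phi_0-\phi)\chi(s)\psi(\phi)$ and $\beta=\mathcal L^tU$, where $\mathcal L^t$ is the formal transpose. Green's formula gives, for all $t$,
\begin{equation}\label{eq:green}
\int_0^1\chi(s)\,g(t,s+i\phi_0)\,ds+\iint_Q\beta(u)\,g(t,u)\,ds\,d\phi=0\,.
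\end{equation}

\emph{Step 2: the curves.} The given open set contains a non-constant Lipschitz curve $\bar q$ that is stationary on an interval $J$. To obtain one, compress the parameter interval of an element of $\I$ slightly. Up to null sets and a constant factor in the measure, identify $J$ with the disjoint union $[0,1]\sqcup Q\sqcup Q$, equipped with Lebesgue measure on each piece.

Let $\ep>0$, and let $n(s)\perp e_1$ be a measurable unit vector. Define a family of paths that is constant and equal to $\bar q$ outside $J$, and on the three pieces of $J$ is given by
\[
2\ep\chi\big((\on{Re}g)e_1+(\on{Im}g)n\big)\big|_{\phi=\phi_0},\qquad\ep\beta g,\qquad\ep\bar\beta\bar g\,.
\]
By \eqref{eq:green} and its complex conjugate, the closure defect $P(t)$ of this family is a fixed positive multiple of
\begin{equation}\label{eq:defect}
\int_0^1\chi(s)\on{Im}g(t,s+i\phi_0)\,n(s)\,ds\,.
\end{equation}
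This vanishes at $t=0$ and $t=1$. The endpoints $q_0,q_1$ are thus closed Lipschitz curves, independent of $n$. For small $\ep$ they lie in the given open set and have $L<\pi$, by Theorem \ref{thm:compl}.

The choices $n\equiv e_2$ and $n\equiv-e_2$ both have energy $\de_0^2$, and they have opposite defects. Averaging their actions gives $D(\la)\le\de_0^2$ for all $\la$. By Theorem \ref{thm:dualcompl}, $\de=\de_0$.

Suppose that a minimizing geodesic joins $q_0$ to $q_1$. By Lemma \ref{lem:rep} it is represented by a family of energy at most $\int\rho(q_0,q_1)^2d\th$. Almost every path in this family is then a constant speed minimizing geodesic of $X$. So the family has the above form for some $n$, and \eqref{eq:defect} vanishes for all $t$.

\emph{Step 3: the defect cannot vanish.} Write $e^\tau=t/(1-t)$. Then
\[
g(t,s+i\phi_0)=(1-t)^2h(e^{s+\tau}),\qquad h(x)=(1+xe^{i\phi_0})^p(1+xe^{-i\phi_0})^{p'}\,.
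\]
Since $m\phi_0=\pi$, we have $h(x)=-x^2\overline{h(1/x)}$. Hence $Y(\tau)=e^{-\tau}\on{Im}h(e^\tau)$ is even. The binomial expansion at $x=0$ gives
\[
Y_0(\tau):=Y(\tau)-m\sin\phi_0=\tfrac m2\sin(2\phi_0)\,e^{-|\tau|}+O(e^{-2|\tau|})\qquad(|\tau|\to\infty)\,.
\]
So $Y_0$ is integrable, and it is not identically zero, because $\sin2\phi_0\ne0$.

Let $f(s)=e^s\chi(s)n(s)$, extended by zero. The vanishing of \eqref{eq:defect} means that $\int f(s)Y(s+\tau)\,ds=0$ for all $\tau\in\R$. Letting $\tau\to\infty$ gives $\int f=0$, so the same identity holds with $Y_0$ in place of $Y$. The Fourier transform of $f$ therefore vanishes on the non-empty open set where that of $Y_0$ does not. It is entire, since $f$ has compact support. Thus $f=0$, which contradicts $|n|=1$.
\end{proof}

Combining the two theorems with Section \ref{sec:compl}, we obtain the classification.

\begin{cor}
Consider the metric completion of a component of $\on{Imm}(S^1,\R^d)/\on{Tra}$ for the metric $G^{a,b}$. The following are equivalent.
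\begin{enumerate}
\item Every point other than the constant curve has a neighbourhood in which any two points are joined by a minimizing geodesic of the completion.
\item $d=2$, $a=b$ or $a\ge2b$.
\end{enumerate}
\end{cor}

\section{Conclusions}

For every elastic metric, the closure condition can be absorbed into one time-dependent vector $\la$, after which the points of the curve decouple as they do for open curves. This gives an exact variational formula for the geodesic distance, though not a closed form expression. The distance between unparameterized closed curves is its infimum over reparameterizations of one curve.

The same formula decides the local existence of minimizing geodesics. For $d\ge3$ the answer depends on the ratio $a/b$, a dependence that does not occur for open curves.

Several questions remain open. The geodesics of Theorem \ref{thm:exist} lie in the completion and need not consist of immersions. We have not determined whether they exist beyond the angle $\pi/\sqrt{1+\kappa}$. We also do not know whether the curves in Theorem \ref{thm:nonexist} can be chosen to be smooth immersions.

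\end{document}
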